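\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\ci}{c^\infty}
\newcommand{\psb}{\mathrm{psb}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Smooth Partitions of Unity on the Space of Piecewise-Smooth Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the manifold of piecewise-smooth loops with bounded derivatives admits smooth partitions of unity, with no restriction on where the loops may break.
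This answers a question of Stacey and disproves his conjecture that the model space is not smoothly regular.
The proof rests on a general theorem: a direct sum of any number of Fr\'echet spaces is smoothly paracompact if and only if each summand is.

We also consider the action of the circle.
Although it is discontinuous, covers by invariant open sets have invariant smooth partitions of unity.
The same statement for the diffeomorphism group is false.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An atlas is only the first thing that one needs in order to do differential topology on a space of loops.
Connections, de~Rham's theorem, and smooth approximation all depend on partitions of unity, and in infinite dimensions these may fail to exist.
They exist for smooth loops and do not for continuous ones.
This paper deals with piecewise-smooth loops, using the calculus of Kriegl and Michor \cite{KM}.

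The smooth structure on these loops was found by Stacey in \cite{St}.
For a finite dimensional manifold \(M\) and a subset \(H \subseteq S^1\), let \(L_{H,b} M\) be the set of continuous loops in \(M\) which are smooth off some finite subset of \(H\) and whose derivatives of all orders have one-sided limits.
These are the \emph{piecewise-smooth and bounded} loops with breaks in \(H\).
When \(H = S^1\) the space is written \(L_{\psb} M\).
Stacey showed that \(L_{H,b} M\) is a smooth manifold for every \(H\), and that it has smooth partitions of unity when \(H\) is countable.
He asked whether \(L_{\psb} M\) has them, and conjectured that its model space is not even smoothly regular.

\medskip

Our first theorem answers the question.
We say that a space is \emph{hereditarily smoothly paracompact} if every open cover of every subset has a smooth partition of unity subordinate to it.

\begin{thm}
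\label{th:manifold}
For every finite dimensional manifold \(M\) and every \(H \subseteq S^1\), the space \(L_{H,b} M\) is hereditarily smoothly paracompact.
In particular, \(L_{\psb} M\) admits smooth partitions of unity.
\end{thm}

The model space carries two topologies: its locally convex topology and the finer \(\ci\)-topology, which is the one used in the manifold.
For uncountable \(H\), it is left open in \cite[\S 5.4]{St} whether either is paracompact or normal, and whether the second is regular, smoothly regular, smoothly normal, or smoothly paracompact.
All of these properties hold.

\begin{thm}
\label{th:model}
For every \(H \subseteq S^1\) and every \(N\), the space \(L_{H,b} \R^N\) is hereditarily smoothly paracompact, both for the \(\ci\)-topology and for the locally convex topology.
\end{thm}

For the locally convex topology the statement includes that the functions are continuous, and their supports locally finite, in that topology.
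Thus the conjecture is false whichever topology is meant.

\medskip

We deduce these results from one that does not mention loops.
It has no hypothesis on the size of the index set, or on the separability or nuclearity of the summands.

\begin{thm}
\label{th:sum}
Let \(X\) be the locally convex direct sum of a family of Fr\'echet spaces.
Give \(X\) either the \(\ci\)-topology or the locally convex topology.
Then \(X\) is smoothly paracompact if and only if every summand is.
In that case \(X\) is hereditarily smoothly paracompact, and the functions in the partitions of unity can be chosen to depend locally on finitely many summands.
\end{thm}

\medskip

One reason for allowing breaks at all points is that the circle then acts.
The action is badly discontinuous: the orbit of a loop with a break is discrete \cite[\S 6.1]{St}.
So the usual averaging argument for invariant partitions of unity is not available.
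Its conclusion nevertheless holds.

\begin{thm}
\label{th:invariant}
Let \(\Gamma\) be a group of rotations of the circle which preserves \(H\).
Let \(Y\) be a \(\Gamma\)-invariant subset of \(L_{H,b} M\), or of \(L_{H,b} \R^N\) with either topology.
Every cover of \(Y\) by \(\Gamma\)-invariant open subsets has a subordinate smooth partition of unity consisting of \(\Gamma\)-invariant functions.
\end{thm}

In particular this applies to the whole circle acting on \(L_{\psb} M\).
We show by an example that the circle cannot be replaced by its diffeomorphism group.

\medskip

Let us compare these results with earlier work.
The results on inductive limits in \cite[16.6, 16.10]{KM} concern sequences of spaces, and obtain partitions of unity from the Lindel\"of property.
Stacey's treatment of countable \(H\) adapts them.
For uncountable \(H\) the model space is not Lindel\"of.
Kihara \cite{Ki} introduced hereditary smooth paracompactness, proved it for many manifolds of mappings, and drew consequences in homotopy theory which we quote in section~\ref{sec:loops}.

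Dantas, H\'ajek, and Russo \cite{DHR1, DHR2} construct smooth norms and partitions of unity on the linear span of an unconditional basis, and more generally of a fundamental biorthogonal system, in a Banach space.
Their work concerns a single norm and one dimensional summands, but it already gives smooth bump functions on a direct sum of lines.
Lemma~\ref{lem:bump} below adapts their idea of letting a threshold depend on the number of non-zero coordinates.
The induction in section~\ref{sec:cinf} is modelled on the usual one over the cells of a complex; see \cite{HS} for a smooth version.
Ordinary paracompactness of direct sums belongs to the theory of stratifiable spaces, see \cite{Sh, Si}, and we do not claim that part of theorem~\ref{th:sum} as new.

\medskip

Section~\ref{sec:overview} explains the argument informally.
Section~\ref{sec:req} records a standard criterion for partitions of unity.
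Theorem~\ref{th:sum} is proved in section~\ref{sec:sum}, theorems~\ref{th:manifold} and~\ref{th:model} in section~\ref{sec:loops}, and theorem~\ref{th:invariant} in section~\ref{sec:circle}.

\medskip

The circle is \(\R/\Z\).
Finite dimensional manifolds are Hausdorff, second countable, and without boundary.
Throughout, \(h \colon \R \to [0,1]\) is a fixed smooth function with \(h(0) = 1\) and \(h(r) = 0\) for \(r \ge 1\).

\section{An Overview}
\label{sec:overview}

The evidence for the conjecture in \cite[\S 5.4.3]{St} is that \(L_{H,b} \R\) contains the direct sum \(\bigoplus_H \R\).
The topology of that sum is given by norms of \(\ell^1\) type, and \(\ell^1\) has no smooth bump functions.
However, a smooth function on the direct sum need not extend to any such completion.
Each vector has only finitely many non-zero coordinates, and this leaves enough room.

To build a bump function we work upwards through the finite partial sums.
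Suppose that we have dealt with the two axes in a coordinate plane.
The product of the two resulting functions is correct on the axes, but its support may be too large elsewhere in the plane.
We correct it by a third factor, which equals \(1\) near both axes.
We then do the same for each coordinate \(3\)-space, and so on.
Each factor is regarded as a function on the whole sum by projection.
There may be uncountably many factors, but on any finite partial sum only finitely many differ from \(1\).
For the \(\ci\)-topology this is enough.
For the locally convex topology we need a uniform margin, which we get by making each correction a little further from the origin than those of lower dimension.

To pass from bump functions to partitions of unity, we sort the points by their sets of non-zero coordinates.
If we require those coordinates to be at least \(1/k\) away from zero then the resulting pieces form a locally finite family.
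Letting \(k\) vary gives countably many such families, and this replaces the Lindel\"of property.

It remains to get from loops to direct sums.
Recording the jumps in the derivatives of a loop gives an exact sequence
\[
 0 \to L\R \to L_{H,b} \R \to \bigoplus_H \R^{\mathbb{N}} \to 0,
\]
where \(L\R\) is the space of smooth loops.
This does not split, so there are no projections of the kind just used.
But the derivatives of a broken loop are still square-integrable functions.
Recording these as well as the jumps embeds \(L_{H,b} \R\) in a larger space which is a direct sum.
We construct our functions there and restrict them.

\section{Requirements for Partitions of Unity}
\label{sec:req}

Recall from \cite{KM} that a map between convenient vector spaces is \emph{smooth} if it takes smooth curves to smooth curves.
The \emph{\(\ci\)-topology} is the final topology for the smooth curves.
On a Fr\'echet space it agrees with the given topology \cite[4.11]{KM}.

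Suppose that one of the two topologies has been chosen.
By a smooth function on a subset \(Y\) we mean the restriction of a function which is smooth and continuous on an open neighbourhood of \(Y\).
A family of functions is \emph{locally finite} if their supports are.
A \emph{partition of unity} subordinate to an open cover \(\{U_\alpha\}\) is a locally finite family of non-negative functions \(f_\alpha\) with \(\supp f_\alpha \subseteq U_\alpha\) and \(\sum f_\alpha = 1\).
A space is \emph{smoothly paracompact} if every open cover has a smooth one.
Given disjoint closed sets \(A\) and \(B\) in such a space, the cover by their complements yields a smooth function to \([0,1]\) which is \(1\) near \(A\) and \(0\) near \(B\).
So a smoothly paracompact Hausdorff space is smoothly normal and smoothly regular, as well as paracompact.

Now let \(X\) be a topological space and \(\m{S}\) a sheaf of continuous real functions on \(X\).
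We assume that \(\m{S}\) contains the constants and is closed under composition with smooth functions on open subsets of Euclidean spaces.

\begin{defn}
Let \(\{U_\alpha\}\) be a family of open subsets of \(X\) with union \(\Omega\).
An \emph{\(\m{S}\)-refinement} of it is a family of non-negative functions in \(\m{S}(X)\) such that:
\begin{enumerate}
\item the support of each function lies in some \(U_\alpha\);
\item at each point of \(\Omega\), one of the functions is positive;
\item the family is a countable union of families which are locally finite in \(X\).
\end{enumerate}
\end{defn}

The following criterion is a form of a well-known one; compare \cite{To} and \cite[\S 16]{KM}.

\begin{lemma}
\label{lem:criterion}
If \(\{U_\alpha\}\) has an \(\m{S}\)-refinement then there is a partition of unity in \(\m{S}(\Omega)\) subordinate to it.
If the functions in the refinement are invariant under a group of homeomorphisms of \(X\) then so are those in the partition.
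\end{lemma}

\begin{proof}
Write the refinement as the union of locally finite families \(\m{U}_k\), \(k \ge 1\).
Assign to each function an index \(\alpha\) such that its support lies in \(U_\alpha\), and let \(u_{k,\alpha}\) be the sum of the members of \(\m{U}_k\) assigned to \(\alpha\).
Put
\[
 w_k = \sum_{j < k} \sum_\alpha u_{j,\alpha}, \qquad
 v_\alpha = \sum_k h(k w_k)\, u_{k,\alpha}.
\]
Let \(x \in \Omega\), and let \(j\) be least such that some \(u_{j,\alpha}(x)\) is positive.
Then \(w_j(x) = 0\), so \(v_\alpha(x) > 0\) for that \(\alpha\).
Also there is an \(\epsilon > 0\) with \(w_{j+1} > \epsilon\) near \(x\), and there \(h(k w_k) = 0\) for all \(k > \max\{j, 1/\epsilon\}\).
So the functions \(h(k w_k) u_{k,\alpha}\) form a locally finite family on \(\Omega\).
Hence so do the \(v_\alpha\), they lie in \(\m{S}(\Omega)\), and the support of \(v_\alpha\) in \(\Omega\) lies in \(U_\alpha\).
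Divide each by their sum.
Every step preserves invariance.
\end{proof}

\begin{lemma}
\label{lem:frechet}
\begin{enumerate}
\item A separable Fr\'echet space whose topology is given by Hilbertian semi-norms is smoothly paracompact.
\item A finite product of smoothly paracompact Fr\'echet spaces is smoothly paracompact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\{U_\alpha\}\) be an open cover.
In the first case, for \(a \in U_\alpha\) there is a continuous Hilbertian semi-norm \(p\) such that the smooth function \(x \mapsto h(p(x-a)^2)\) has support in \(U_\alpha\).
As the space is Lindel\"of, countably many of these functions form a refinement.

In the second case let the factors be \(X_i\), \(i \in F\), with metrics \(d_i\).
Choose smooth partitions of unity \(\m{P}_{i,k}\) on \(X_i\) whose supports have diameter at most \(1/k\).
The functions \(b(x) = \prod_{i \in F} b_i(x_i)\) with \(b_i \in \m{P}_{i,k}\) form a partition of unity \(\m{P}_{F,k}\) on the product.
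Their supports have diameter at most \(1/k\) for the metric \(\max d_i\).
Those members of \(\bigcup_k \m{P}_{F,k}\) whose support lies in some \(U_\alpha\) form a refinement.
\end{proof}

\section{Direct Sums}
\label{sec:sum}

\subsection{Definitions}

Let \(X = \bigoplus_{i \in I} X_i\) be a direct sum of Fr\'echet spaces.
For a finite set \(F \subseteq I\), let \(X_F\) be the sum of the \(X_i\) with \(i \in F\) and let \(\pi_F \colon X \to X_F\) be the projection.
For \(x \in X\), put \(F(x) = \{i : x_i \ne 0\}\).

The locally convex topology on \(X\) is given by the semi-norms \(p(x) = \sum_i p_i(x_i)\), where each \(p_i\) is a continuous semi-norm on \(X_i\).
We call these \emph{additive}.
Every bounded set lies in some \(X_F\) \cite[II.6.3]{Sc}, so every smooth curve is locally a smooth curve in some \(X_F\).
Hence a set is \(\ci\)-open if and only if its trace on each \(X_F\) is open.
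For both topologies, \(X_F\) is a closed subspace with its usual topology and \(\pi_F\) is continuous.

\begin{defn}
Fix one of the two topologies on \(X\).
A function on an open subset of \(X\) is \emph{locally cylindrical} if near each point it has the form \(\phi \circ \pi_F\), with \(F\) finite and \(\phi\) smooth on an open subset of \(X_F\).
\end{defn}

Such functions are smooth, and continuous for the chosen topology.
They form a sheaf to which lemma~\ref{lem:criterion} applies.

Assume now that every \(X_i\) is smoothly paracompact.
By lemma~\ref{lem:frechet}, so is every \(X_F\).
The main step is the following separation property, which we prove for each topology in turn.

\begin{proposition}
\label{prop:separate}
Give \(X\) either topology.
Let \(F \subseteq I\) be finite and let \(D \subseteq X\) be a closed set disjoint from \(X_F\).
There is a locally cylindrical function \(g \colon X \to [0,1]\) which equals \(1\) on \(X_F\) and whose support is disjoint from \(D\).
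\end{proposition}

\subsection{The \(\ci\)-Topology}
\label{sec:cinf}

\begin{proof}[Proof of proposition~\ref{prop:separate} for the \(\ci\)-topology]
Let \(\m{G}\) be the set of finite subsets of \(I\) which strictly contain \(F\).
For \(G \in \m{G}\), let \(\partial X_G\) be the union of the subspaces \(X_{G \setminus \{i\}}\) for \(i \in G \setminus F\).
By induction on \(\abs{G}\) we choose smooth functions \(g_G \colon X_G \to [0,1]\) such that:
\begin{enumerate}
\item[(a)] \(g_G = 1\) near \(\partial X_G\);
\item[(b)] for each \(x \in D \cap X_G\) there is a \(G' \in \m{G}\) with \(G' \subseteq G\) and \(\pi_{G'} x \notin \supp g_{G'}\).
\end{enumerate}
Suppose that this has been done for all smaller sets, and put
\[
 D_G = \{x \in D \cap X_G : \pi_{G'} x \in \supp g_{G'} \text{ for all } G' \in \m{G} \text{ with } G' \subsetneq G\}.
\]
This is closed in \(X_G\).
It does not meet \(X_{G \setminus \{i\}}\) for \(i \in G \setminus F\): if \(G \setminus \{i\} = F\) this is the hypothesis on \(D\), and otherwise it is (b) for \(G \setminus \{i\}\).
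So we can choose \(g_G\) to be \(1\) near \(\partial X_G\) and \(0\) near \(D_G\).
Then (a) and (b) hold for \(G\).

We shall take
\[
 g = \prod_{G \in \m{G}} g_G \circ \pi_G.
\]
For a finite set \(K \supseteq F\), let
\[
 W_K = \{x \in X : \pi_G x \notin \supp (1 - g_G) \text{ for all } G \in \m{G} \text{ with } G \not\subseteq K\}.
\]
If \(K' \supseteq F\) is finite and \(G \not\subseteq K'\) then \(\pi_G\) maps \(X_{K'}\) into \(\partial X_G\).
By (a), the condition indexed by \(G\) therefore holds throughout \(X_{K'}\).
This shows that \(X_K \subseteq W_K\).
It also shows that \(W_K \cap X_{K'}\) is defined by finitely many open conditions, so that \(W_K\) is \(\ci\)-open.

On \(W_K\), the only factors of \(g\) that can differ from \(1\) are those with \(G \subseteq K\).
Thus \(g\) is well-defined and locally cylindrical, and \(g = 1\) on \(W_F\).
By (b), each point of \(D\) has a neighbourhood on which one of the factors vanishes.
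\end{proof}

\subsection{The Locally Convex Topology}

Here we start with a bump function at the origin.
For the present proof, \(q\) in the next lemma will be an additive semi-norm.
The general form is needed in section~\ref{sec:circle}.

\begin{lemma}
\label{lem:bump}
Give \(X\) the locally convex topology.
Let \(q \colon X \to [0,\infty)\) be a function with \(q(0) = 0\) such that:
\begin{enumerate}
\item[(Q1)] \(q\) is continuous on each \(X_F\);
\item[(Q2)] for all \(a \in X\) and \(\delta > 0\) there is a neighbourhood \(W\) of \(a\) such that \(q(\pi_F x) \le q(\pi_F a) + \delta\) for all \(x \in W\) and all finite \(F\).
\end{enumerate}
Then there is a locally cylindrical \(\beta \colon X \to [0,1]\) with \(\beta(0) = 1\) and \(q < 1\) on \(\supp \beta\).
\end{lemma}

\begin{proof}
Let \(r_n = n/(n+1)\) for \(n \ge 0\).
For each non-empty finite \(F\), use (Q1) to choose a smooth \(\beta_F \colon X_F \to [0,1]\) which is \(1\) where \(q \le r_{2\abs{F}-1}\) and \(0\) where \(q \ge r_{2\abs{F}}\).
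Let
\[
 \beta = \prod_{F \ne \emptyset} \beta_F \circ \pi_F,
\]
meaning the infimum of the finite partial products.
Clearly \(\beta(0) = 1\).
Let \(a \in X\) and \(G = F(a)\).

Suppose first that \(q(\pi_F a) > r_{2\abs{F}}\) for some \(F \subseteq G\), necessarily non-empty.
By (Q1), \(\beta_F \circ \pi_F\) vanishes near \(a\), and hence so does \(\beta\).
Taking \(F = G\), we see that this case includes every \(a\) with \(q(a) \ge 1\).

Otherwise, let \(\delta\) be the least of the numbers \(r_{2m+1} - r_{2m}\) for \(0 \le m \le \abs{G}\), and take \(W\) as in (Q2).
Let \(F \not\subseteq G\) and \(m = \abs{F \cap G}\), so that \(m < \abs{F}\).
As \(\pi_F a = \pi_{F \cap G} a\), for \(x \in W\) we have
\[
 q(\pi_F x) \le r_{2m} + \delta \le r_{2m+1} \le r_{2\abs{F}-1}.
\]
So \(\beta_F \circ \pi_F = 1\) on \(W\).
Thus on \(W\), \(\beta\) is the product of the finitely many factors with \(F \subseteq G\).
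\end{proof}

An additive semi-norm \(p\) satisfies (Q1), and it satisfies (Q2) because \(p(\pi_F x) \le p(\pi_F a) + p(x - a)\).

\begin{proof}[Proof of proposition~\ref{prop:separate} for the locally convex topology]
For \(y \in X_F\), choose an additive semi-norm \(p_y\) such that \(\{x : p_y(x - y) < 2\}\) is disjoint from \(D\).
Let \(\beta_y\) be given by lemma~\ref{lem:bump} for \(p_y\).
Let \(\{\psi_y\}\) be a smooth partition of unity on \(X_F\) subordinate to the sets \(\{x \in X_F : p_y(x - y) < 1\}\).
Put
\[
 g(x) = \sum_{y \in X_F} \psi_y(\pi_F x)\, \beta_y(x - \pi_F x).
\]
This is a locally finite sum of locally cylindrical functions.
It takes values in \([0,1]\) and is \(1\) on \(X_F\).
On the support of the term indexed by \(y\) we have \(p_y(x - y) < 2\), so the support of \(g\) is disjoint from \(D\).
\end{proof}

\subsection{Partitions of Unity}

\begin{proposition}
\label{prop:refine}
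For either topology, every family \(\{U_\alpha\}\) of open subsets of \(X\) has a refinement by locally cylindrical functions.
\end{proposition}

\begin{proof}
Take \(d_i\), \(\m{P}_{i,k}\), and \(\m{P}_{F,k}\) as in the proof of lemma~\ref{lem:frechet}.
For \(F = \emptyset\), the family \(\m{P}_{F,k}\) consists of the function \(1\) on the zero space.
As \(\m{P}_{i,k}\) is locally finite, there is a \(0\)-neighbourhood \(V_{i,k}\) in \(X_i\) on which every member whose support misses \(0\) vanishes.

Let \(\m{B}_{F,k}\) consist of those \(b = \prod_{i \in F} b_i\) in \(\m{P}_{F,k}\) such that \(0 \notin \supp b_i\) for all \(i \in F\) and \(\supp b\) lies in some \(U_\alpha\).
For each such \(b\), choose such an \(\alpha\).
The set \(\pi_F^{-1}(\supp b) \setminus U_\alpha\) is closed and disjoint from \(X_F\).
Let \(g_b\) be the function that proposition~\ref{prop:separate} provides for it, and put
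\[
 u_b = g_b \cdot (b \circ \pi_F).
\]
Then \(u_b\) is locally cylindrical, agrees with \(b\) on \(X_F\), and has support in \(U_\alpha\).
Moreover,
\begin{equation}
\label{eq:vanish}
 u_b(x) = 0 \quad \text{if } x_i \in V_{i,k} \text{ for some } i \in F.
\end{equation}

Fix \(k\) and let \(a \in X\).
Choose continuous semi-norms \(p_i\) with \(\{p_i < 1\} \subseteq V_{i,k}\).
The set
\[
 W = \{x \in X : x_i \in V_{i,k} \text{ for all } i \notin F(a)\}
\]
contains \(\{x : \sum_i p_i(x_i - a_i) < 1\}\), so it is a neighbourhood of \(a\) in both topologies.
By \eqref{eq:vanish}, \(u_b\) vanishes on \(W\) unless \(F \subseteq F(a)\).
There are finitely many such \(F\), and for each the family \(\{u_b : b \in \m{B}_{F,k}\}\) is locally finite.
Hence \(\{u_b : b \in \bigcup_F \m{B}_{F,k}\}\) is locally finite for each \(k\).

Finally, let \(x \in U_\alpha\) and \(F = F(x)\).
Choose \(k\) so large that the closed ball of radius \(1/k\) about \(x\) in \(X_F\) lies in \(U_\alpha\), and \(d_i(x_i, 0) > 1/k\) for all \(i \in F\).
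Some \(b \in \m{P}_{F,k}\) is positive at \(x\).
By the choice of \(k\) it lies in \(\m{B}_{F,k}\), and \(u_b(x) = b(x) > 0\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:sum}]
Suppose that the summands are smoothly paracompact.
An open cover of a subset of \(X\) is the trace of a family of open subsets of \(X\).
Apply proposition~\ref{prop:refine} and lemma~\ref{lem:criterion} to this family and restrict the result.

Conversely, suppose that \(X\) is smoothly paracompact.
Pull back an open cover of \(X_i\) by the projection, take a subordinate partition of unity on \(X\), and restrict it to \(X_i\).
\end{proof}

\section{Piecewise-Smooth and Bounded Loops}
\label{sec:loops}

\subsection{Definitions}

We recall the definitions from \cite[\S 5]{St}.
For a finite set \(F \subseteq S^1\), the space \(L_{F,b} \R^N\) consists of the continuous loops which are smooth off \(F\) with each derivative bounded.
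It is a Fr\'echet space for the topology of uniform convergence of each derivative.
For \(F = \emptyset\) it is the space \(L\R^N\) of smooth loops.
For any \(H \subseteq S^1\), \(L_{H,b} \R^N\) is the locally convex inductive limit of the \(L_{F,b} \R^N\) over the finite subsets of \(H\).

A loop \(\gamma\) in this space has one-sided derivatives \(\gamma^{(k)}_\pm(t)\) everywhere.
Its jump at \(t\) is
\[
 \lambda_t \gamma = \big(\gamma^{(k)}_+(t) - \gamma^{(k)}_-(t)\big)_{k \ge 1} \in X_t := \prod_{k \ge 1} \R^N.
\]
The loop is smooth if and only if all its jumps vanish.
We also put
\[
 X_* = \prod_{k \ge 0} L^2(S^1, \R^N), \qquad
 \norm{x}_m = \Big(\sum_{k=0}^m \norm{x^k}_{L^2}^2\Big)^{1/2}.
\]
By lemma~\ref{lem:frechet}, the Fr\'echet spaces \(X_*\) and \(X_t\) are smoothly paracompact.
From now on, \(I = H \sqcup \{*\}\) and
\[
 X = \bigoplus_{i \in I} X_i = X_* \times Z, \qquad Z = \bigoplus_{t \in H} X_t.
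\]
Define
\[
 \iota \colon L_{H,b} \R^N \to X, \qquad
 \iota \gamma = \big((\gamma^{(k)})_{k \ge 0}, (\lambda_t \gamma)_{t \in H}\big).
\]
Here \(\gamma^{(k)}\) is the ordinary derivative, defined away from the breaks.
We write \(\norm{\gamma}_m\) for the semi-norm of the first component of \(\iota \gamma\).

\subsection{Topology}

\begin{proposition}
\label{prop:embed}
The linear map \(\iota\) is a topological embedding for the locally convex topologies, and also for the \(\ci\)-topologies.
\end{proposition}

\begin{proof}
The map is injective.
It is continuous on each \(L_{F,b} \R^N\), and hence for the locally convex topologies.

Let \(p\) be a continuous semi-norm on \(L_{H,b} \R^N\).
The Sobolev norms define the topology of \(L\R^N\), so there are \(C\) and \(m\) such that \(p(\gamma) \le C \norm{\gamma}_m\) for all smooth \(\gamma\).
For \(t \in H\), the map \(\lambda_t \colon L_{\{t\},b} \R^N \to X_t\) is continuous.
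It is surjective: by Borel's theorem we can prescribe the right derivatives at \(t\) of a loop which is smooth elsewhere and vanishes just to the left of \(t\).
By the open mapping theorem,
\[
 p_t(y) = \inf\{p(\eta) + C \norm{\eta}_m : \eta \in L_{\{t\},b} \R^N,\ \lambda_t \eta = y\}
\]
is therefore a continuous semi-norm on \(X_t\).

Let \(\gamma \in L_{F,b} \R^N\) with \(F \subseteq H\) finite.
For \(t \in F\), take any \(\eta_t \in L_{\{t\},b} \R^N\) with \(\lambda_t \eta_t = \lambda_t \gamma\).
Then \(\gamma - \sum \eta_t\) is smooth, so
\[
 p(\gamma) \le C \Big\lVert \gamma - \sum_{t \in F} \eta_t \Big\rVert_m + \sum_{t \in F} p(\eta_t)
 \le C \norm{\gamma}_m + \sum_{t \in F} \big(p(\eta_t) + C \norm{\eta_t}_m\big).
\]
Taking the infimum over the \(\eta_t\) gives
\[
 p(\gamma) \le C \norm{\gamma}_m + \sum_{t \in H} p_t(\lambda_t \gamma).
\]
The right hand side is an additive semi-norm of \(\iota \gamma\).
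This proves the first claim.

The same argument with a finite \(F\) in place of \(H\) shows that \(\iota\) embeds \(L_{F,b} \R^N\) in \(X_{F \cup \{*\}}\).
The image is complete and hence closed.
Also \(\iota^{-1}(X_{F \cup \{*\}}) = L_{F,b} \R^N\).
Thus the \(L_{F,b} \R^N\) are closed topological subspaces of \(L_{H,b} \R^N\), and every bounded set lies in one of them.
It follows, as it did for \(X\), that a subset \(A\) of \(L_{H,b} \R^N\) is \(\ci\)-closed if and only if each \(A \cap L_{F,b} \R^N\) is closed; this is also proved in \cite[\S 5.4.2]{St}.
Since
\[
 \iota(A) \cap X_{F \cup \{*\}} = \iota(A \cap L_{F,b} \R^N),
\]
this holds if and only if \(\iota(A)\) is \(\ci\)-closed in \(X\).
\end{proof}

\subsection{Partitions of Unity}

\begin{proof}[Proof of theorem~\ref{th:model}]
Fix one of the topologies.
Let \(\{W_\alpha\}\) be an open cover of a subset \(Y\) of \(L_{H,b} \R^N\), and put
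\begin{equation}
\label{eq:extend}
 U_\alpha = X \setminus \overline{\iota(Y \setminus W_\alpha)}.
\end{equation}
By proposition~\ref{prop:embed}, \(Y \cap \iota^{-1}(U_\alpha) = W_\alpha\).
By theorem~\ref{th:sum} there is a smooth partition of unity \(\{f_\alpha\}\) on \(\bigcup U_\alpha\) subordinate to \(\{U_\alpha\}\).
As \(\iota\) is smooth and continuous, the functions \(f_\alpha \circ \iota\) restrict to the required partition on \(Y\).
\end{proof}

Now embed \(M\) as a closed submanifold of some \(\R^N\).
By \cite[\S 4.1]{St2}, \(L_{H,b} M\) is then an embedded submanifold of \(L_{H,b} \R^N\), the latter having its \(\ci\)-topology.
That paper takes \(M\) to be orientable in order to avoid twisted model spaces.
For non-orientable \(M\) we use the embedding to define the topology and the smooth functions.
The choice of embedding is immaterial, because a smooth map between closed submanifolds extends to the ambient Euclidean spaces and post-composition with the extension is smooth \cite[\S 5.3]{St}.

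\begin{proof}[Proof of theorem~\ref{th:manifold}]
Every subset of \(L_{H,b} M\) is a topological subspace of \(L_{H,b} \R^N\) with the \(\ci\)-topology, and smooth functions on the latter restrict to smooth functions on \(L_{H,b} M\).
Apply theorem~\ref{th:model}.
\end{proof}

\begin{corollary}
Let \(M\) be orientable and let \(H\) be arbitrary.
The de~Rham cohomology of \(L_{H,b} M\) is its real singular cohomology.
For any convenient manifold \(P\), smooth homotopy classes of smooth maps \(L_{H,b} M \to P\) correspond bijectively to homotopy classes of continuous maps.
For any Lie group \(G\), isomorphism classes of smooth and of continuous principal \(G\)-bundles on \(L_{H,b} M\) correspond bijectively.
\end{corollary}

\begin{proof}
The first statement holds for every smoothly paracompact manifold \cite[34.7]{KM}.
By \cite[Theorems 1.1 and 1.3]{Ki}, the others hold for every hereditarily smoothly paracompact manifold with an atlas in which the images of the charts, and of their pairwise overlaps, are open for the locally convex topology.
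In the atlas of \cite[\S 3]{St2}, each chart has a whole space of sections as its image.
Each overlap consists of the sections with values in a given open set, so it is open for the uniform norm.
\end{proof}

\section{The Circle Action}
\label{sec:circle}

\subsection{Invariant Partitions of Unity}

Let \(\Gamma \subseteq S^1\) be a subgroup with \(H + \Gamma = H\).
It acts on loops by \((R_s \gamma)(t) = \gamma(t + s)\).
Let it act on \(X\) by rotating each function in \(x_*\) and by \((R_s x)_t = x_{t+s}\) for \(t \in H\).
Then \(\iota\) is equivariant.
Each \(R_s\) is a linear homeomorphism for both topologies.
With the convention \(* + s = *\) we have \(\pi_F R_s = R_s \pi_{F+s}\), so \(R_s\) preserves locally cylindrical functions.

We shall use two features of this action.
On \(X_*\) it is the restriction of a continuous action of \(S^1\) which preserves the semi-norms \(\norm{\cdot}_m\).
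On the other hand, a finite set \(F \subseteq I\) which meets \(H\) has finite stabiliser.

\begin{lemma}
\label{lem:choice}
Let \(F\) range over a \(\Gamma\)-invariant collection of finite subsets of \(I\) which meet \(H\).
Let \(A_F, B_F \subseteq X_F\) be disjoint closed sets with \(R_s A_{F+s} = A_F\) and \(R_s B_{F+s} = B_F\) for all \(s \in \Gamma\).
Then there are smooth functions \(f_F \colon X_F \to [0,1]\), equal to \(1\) near \(A_F\) and to \(0\) near \(B_F\), with \(f_{F+s} = f_F \circ R_s\).
\end{lemma}

\begin{proof}
Choose a suitable \(f_F\) for one \(F\) in each orbit.
Replace it by the product of its translates under the finite stabiliser of \(F\), and define the remaining functions by the stated formula.
\end{proof}

For such a family, \(R_s\) permutes the functions \(f_F \circ \pi_F\), so their product is invariant.

\begin{lemma}
\label{lem:invbump}
Give \(Z\) the locally convex topology and let \(V\) be a \(0\)-neighbourhood in it.
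There is an invariant locally cylindrical \(\beta \colon Z \to [0,1]\) with \(\beta(0) = 1\) and support in \(\bigcup_{s \in \Gamma} R_s V\).
\end{lemma}

\begin{proof}
For \(y \in X_t\), let \(\abs{y}_n = \max_{k \le n} \abs{y^k}\).
Every continuous semi-norm on \(X_t\) is dominated by \(n \abs{\cdot}_n\) for some \(n\).
So there are positive integers \(n_t\) such that \(V\) contains \(\{p < 1\}\), where \(p(z) = \sum_t n_t \abs{z_t}_{n_t}\).
Put
\[
 q(z) = \inf_{s \in \Gamma} p(R_s z) = \inf_{s \in \Gamma} \sum_{t \in H} n_{t-s} \abs{z_t}_{n_{t-s}}.
\]
This is invariant, \(q(0) = 0\), and \(\{q < 1\} \subseteq \bigcup R_s V\).
We check the conditions of lemma~\ref{lem:bump}.

As an infimum of continuous functions, \(q\) is upper semi-continuous.
Suppose that it is not lower semi-continuous on some \(X_F\), where \(F \subseteq H\).
Then there are a sequence \(z^{(j)} \to a\) in \(X_F\), a number \(c < q(a)\), and \(s_j \in \Gamma\) with \(p(R_{s_j} z^{(j)}) < c\).
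Let \(t \in F(a)\) and choose \(m\) with \(\abs{a_t}_m > 0\).
For large \(j\) we have \(\abs{z^{(j)}_t}_n \ge \abs{a_t}_m / 2\) for all \(n \ge m\), so the integers \(n_{t - s_j}\) are bounded.
Passing to a subsequence, we may assume that \(n_{t - s_j} = n_{t - s_1}\) for all \(j\) and all \(t \in F(a)\).
Then
\[
 c > \sum_{t \in F(a)} n_{t-s_1} \abs{z^{(j)}_t}_{n_{t-s_1}} \longrightarrow p(R_{s_1} a) \ge q(a),
\]
which is a contradiction.
This proves (Q1).

For (Q2), let \(a \in Z\) and \(\delta > 0\).
For each \(G \subseteq F(a)\), choose \(s_G \in \Gamma\) with \(p(R_{s_G} \pi_G a) \le q(\pi_G a) + \delta/2\).
Let \(W\) be the neighbourhood of \(a\) on which \(p(R_{s_G}(z - a)) < \delta/2\) for all of these finitely many \(G\).
If \(z \in W\), \(F\) is finite, and \(G = F \cap F(a)\), then \(\pi_F a = \pi_G a\) and
\[
 q(\pi_F z) \le p(R_{s_G} \pi_G a) + p(R_{s_G} \pi_F (z - a)) \le q(\pi_F a) + \delta.
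\]

So lemma~\ref{lem:bump} applies.
As \(q\) is invariant, the functions \(\beta_F\) in its proof can be chosen by lemma~\ref{lem:choice}.
Then \(\beta\) is invariant.
\end{proof}

\begin{lemma}
\label{lem:smoothpart}
Give \(X\) either topology.
Let \(U \subseteq X\) be open and invariant, and let \(a \in U \cap X_*\).
There is an invariant locally cylindrical function \(u \ge 0\) on \(X\) with \(u(a) > 0\) and support in \(U\).
\end{lemma}

\begin{proof}
Let \(\overline{\Gamma}\) be the closure of \(\Gamma\) in \(S^1\).
The set \(X_* \setminus U\) is closed and \(\Gamma\)-invariant, hence \(\overline{\Gamma}\)-invariant.
So the compact orbit of \(a\) under \(\overline{\Gamma}\) lies in \(U\).
We can therefore choose \(m\) and \(\epsilon > 0\) such that \(U\) contains the closed invariant set
\[
 A = \{x \in X_* : \norm{x - R_s a}_m \le \epsilon \text{ for some } s \in \overline{\Gamma}\}.
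\]
In the locally convex case, compactness also allows us to arrange that \(A \times V \subseteq U\) for some \(0\)-neighbourhood \(V\) in \(Z\).
Using Haar measure, define \(\phi \colon X_* \to [0,1]\) by
\[
 \phi(x) = \int_{\overline{\Gamma}} h\big(\epsilon^{-2} \norm{x - R_s a}_m^2\big) \, ds.
\]
Along a smooth curve in \(X_*\), every derivative of the integrand is jointly continuous in \(s\) and the parameter of the curve.
So \(\phi\) is smooth.
It is invariant, positive at \(a\), and supported in \(A\).

For the locally convex topology, take \(\beta\) from lemma~\ref{lem:invbump} and put \(u(x_*, z) = \phi(x_*) \beta(z)\).
Its support lies in \(A \times \bigcup R_s V = \bigcup R_s(A \times V)\), which lies in \(U\).

For the \(\ci\)-topology, apply the construction of section~\ref{sec:cinf} to \(F = \{*\}\) and the closed invariant set \(D = (A \times Z) \setminus U\).
Every \(G \in \m{G}\) meets \(H\), and \(R_s (\partial X_{G+s}) = \partial X_G\).
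If \(g_{G'+s} = g_{G'} \circ R_s\) for all sets \(G'\) of size less than \(\abs{G}\), then also \(R_s D_{G+s} = D_G\).
So lemma~\ref{lem:choice} can be used at each stage of the induction, and the resulting function \(g\) is invariant.
Put \(u(x) = \phi(x_*) g(x)\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:invariant}]
As before, it is enough to consider \(Y \subseteq L_{H,b} \R^N\).
The sets \(U_\alpha\) defined by \eqref{eq:extend} are now invariant; let \(\Omega\) be their union.
By lemma~\ref{lem:criterion} it suffices to find a refinement of \(\{U_\alpha\}\) by invariant locally cylindrical functions.

The space \(\Omega \cap X_*\) is separable and metrisable, hence Lindel\"of.
So lemma~\ref{lem:smoothpart} gives countably many invariant functions, each supported in some \(U_\alpha\), such that at each point of \(\Omega \cap X_*\) one of them is positive.

For the other points, take the functions \(u_b\) from the proof of proposition~\ref{prop:refine}.
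The spaces \(X_t\) for \(t \in H\) are all the same, so we may take \(\m{P}_{t,k}\) and \(V_{t,k} = V_k\) to be independent of \(t\).
Let \(\m{R}\) contain one set from each orbit of finite subsets of \(I\) which meet \(H\).

Fix \(k\).
We claim that the family of functions \(u_b \circ R_s\), indexed by \(F \in \m{R}\), \(b \in \m{B}_{F,k}\), and \(s \in \Gamma\), is locally finite.
Given \(a \in X\), consider its neighbourhood
\[
 \{x \in X : x_t \in V_k \text{ for all } t \in H \setminus F(a)\}.
\]
By \eqref{eq:vanish}, \(u_b \circ R_s\) vanishes there unless \(F + s \subseteq F(a) \cup \{*\}\).
This leaves finitely many possibilities for the set \(F + s\).
That set determines \(F\), and determines \(s\) up to the finite stabiliser of \(F\).
For each pair \((F,s)\) the family indexed by \(b\) is locally finite, which proves the claim.

Hence the functions
\[
 \tilde{u}_b = \sum_{s \in \Gamma} u_b \circ R_s, \qquad F \in \m{R},\ b \in \m{B}_{F,k},
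\]
are locally cylindrical and form a locally finite family for each \(k\).
Each is invariant and has support in some \(U_\alpha\).
If \(x \in \Omega \setminus X_*\) then there is an \(s \in \Gamma\) such that \(F = F(R_s x)\) lies in \(\m{R}\).
By the last paragraph of the proof of proposition~\ref{prop:refine}, \(u_b(R_s x) > 0\) for some \(k\) and some \(b \in \m{B}_{F,k}\).
So \(\tilde{u}_b(x) > 0\).
The \(\tilde{u}_b\), together with the countable family above, form the required refinement.
\end{proof}

\subsection{The Diffeomorphism Group}

We finish by showing that theorem~\ref{th:invariant} does not extend to arbitrary reparametrisations.

\begin{proposition}
For either topology, \(L_{\psb} \R\) has a cover by open sets invariant under the diffeomorphism group of the circle to which no invariant continuous partition of unity is subordinate.
\end{proposition}

\begin{proof}
For \(y \in \R\), let \(U_y\) be the set of loops \(\gamma\) with \(\min \gamma < y < \max \gamma\) such that both \(\gamma'_\pm(t)\) are non-zero whenever \(\gamma(t) = y\).
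For such a loop, \(\abs{\gamma - y} + \abs{\gamma'_\pm}\) is bounded away from zero.
So \(U_y\) is open for the continuous norm \(\sup(\abs{\gamma} + \abs{\gamma'_\pm})\).
Let \(U_\infty\) be the open set on which \(\max \gamma - \min \gamma < 1\).
All these sets are invariant.
They form a cover, since by Sard's theorem every non-constant loop lies in some \(U_y\) with \(y \in \R\).

Suppose that \(\{f_y\}\) is an invariant continuous partition of unity subordinate to this cover.
Let \(\gamma(t) = \cos 2\pi t\).
As \(\gamma \notin U_\infty\), there is a \(y \in (-1,1)\) with \(f_y(\gamma) > 0\).
Choose \(t_0\) with \(\gamma(t_0) = y\), and let
\[
 \sigma_r(t) = t - \frac{r}{2\pi} \sin 2\pi(t - t_0).
\]
For \(0 \le r < 1\) this is a diffeomorphism of the circle, and \(r \mapsto \gamma \circ \sigma_r\) is a smooth curve in \(L\R\) for all \(r\).
Hence \(f_y(\gamma \circ \sigma_1) = f_y(\gamma) > 0\).
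But at \(t_0\) the loop \(\gamma \circ \sigma_1\) has value \(y\) and derivative zero, so it does not lie in \(U_y\).
This is a contradiction.
\end{proof}

\end{document}
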